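\documentclass{elsarticle}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newdefinition{rmk}{Remark}
\newenvironment{prf}[1][Proof]
 {\par\medskip\noindent\textsc{#1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}
\title{An elementary proof of global well posedness for the regularized
3D Boussinesq equations with no diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bessaih and Ferrario on the periodic
3D Boussinesq equations with a Leray regularization of order $\alpha$,
viscosity $(-\Delta)^\beta$ and no thermal diffusion, on the critical line
$\alpha+\beta=\frac54$. For $0<\beta\le\frac54$ and $r\ge\beta+1$, data in
$H^r\times H^{r-\beta}$ generate a unique global solution, which depends
continuously on them and is smooth if they are. Both transport terms are
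controlled by one Fourier sum, which is bounded by the Cauchy--Schwarz
inequality. No $L^p$ theory is used.
\end{abstract}

\maketitle

\section{Introduction}
On the torus $\mathbb T=(\mathbb R/2\pi\mathbb Z)^3$ we study the regularized
Boussinesq system
\begin{equation}\label{syst}
\begin{cases}
\partial_t v+(u\cdot\nabla)v+\nu(-\Delta)^\beta v+\nabla p=\theta e_3\\
\partial_t\theta+u\cdot\nabla\theta=0\\
v=u+(-\Delta)^\alpha u\\
\nabla\cdot u=\nabla\cdot v=0
\end{cases}
\end{equation}
with $\nu>0$ and $e_3=(0,0,1)$. The velocity $v$ and the temperature $\theta$
are both carried by the filtered velocity $u$, and $p$ is the pressure.

For the usual Boussinesq equations in the plane, with viscosity but without
thermal diffusion, global regularity is due to Hou and Li \cite{HL} and to Chae
\cite{Ch}. In dimension three, with no filter, it holds for the critical power
$\beta=\frac54$ by results of Ye \cite{Ye15} and Yamazaki \cite{Ya}. The idea
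of trading dissipation for filtering comes from Olson and Titi \cite{OT}. For
$\theta=0$, Barbato, Morandin and Romito \cite{BMR} covered the whole line
$\alpha+\beta=\frac54$, even with a logarithmic correction.

Bessaih and Ferrario \cite{BF} treated the coupled system on that line, for
$\frac12<\beta<\frac54$. They obtained global existence and uniqueness for
data in $H^r\times H^{r-\beta}$ with $r>\max(2\beta,\beta+1)$, hence for smooth
data, and continuous dependence when $r>\beta+2$. Later Ye \cite{Ye20} extended
global regularity to $n$ dimensions and to logarithmically supercritical
equations. Our aim is a simpler proof of the theorem of \cite{BF}, which we
obtain in the following form.

\begin{thm}\label{main}
Let $0<\beta\le\frac54$ and
\[
\alpha+\beta=\frac54 .
\]
For all smooth $v_0,\theta_0$ with $\nabla\cdot v_0=0$, there is exactly one
smooth solution of \eqref{syst} on $[0,\infty)\times\mathbb T$ with these
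initial values (the pressure being normalized to have zero mean).
\end{thm}

\begin{rmk}
The results of \cite{BF} at finite regularity just recalled are contained in
Theorems \ref{reg} and \ref{uniq}, which require only $r\ge\beta+1$. The wider
range of $\beta$ is a by-product of the method; in view of
\cite{Ye15,Ya,Ye20}, we make no claim of priority for it.
\end{rmk}

We compare our argument with that of \cite{BF}; we have not had access to the
proof of the more general result of \cite{Ye20}. From \cite{BF} we keep the
spaces $H^r\times H^{r-\beta}$ and the order of the a priori bounds, which goes
back to \cite{HL,Ch}: energy, then $v\in L^2(0,T;H^{2\beta})$, then a
logarithmic estimate in the manner of Br\'ezis and Gallouet \cite{BG}. What
changes is the treatment of the transport terms $u\cdot\nabla f$.

In \cite{BF} these are handled by the Kato--Ponce inequalities \cite{KP},
which produce a factor $\|\nabla f\|_{L^p}$. The energy does not control this
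factor. For $f=v$ this leads to the restriction $\beta>\frac12$ and to separate
choices of exponents for $\beta\le1$ and $\beta>1$. For $f=\theta$ it calls for
a fractional Gagliardo--Nirenberg inequality and for a bound on $\theta$ in
$L^q$, $q>2$. Here, instead, the factor of lower frequency may be measured in
any $H^\gamma$ with $\gamma<\frac52$, the missing derivatives being moved to
the other factor. We take $\gamma=\beta$ for $v$ and $\gamma=0$ for $\theta$.
These are the norms given by the energy, and the relation
$\alpha+\beta=\frac54$ says precisely that the viscosity absorbs the derivatives
that have been moved.

The resulting estimate, Lemma \ref{key}, is proved from scratch in half a page.
It gives the a priori bounds directly for the Galerkin approximations. It also
gives continuity in time, for which \cite{BF} invokes a theorem on transport
equations, and it gives uniqueness and continuous dependence in a single
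computation. The technique behind the lemma is classical. Fourier proofs of
trilinear estimates by Cauchy--Schwarz are in Constantin and Foias
\cite[Chapter 10]{CF} and in Morosi, Pernici and Pizzocchero \cite{MPP}, for
Sobolev indices above $\frac52$. That the derivative in a transport term costs
only the lowest of the three frequencies is used in \cite{BMR} for dyadic
shells.

Section 2 fixes the notation and states three inequalities. In Section 3 we
estimate the velocity and construct weak solutions. In Section 4 we prove
regularity, uniqueness and continuous dependence, and deduce Theorem
\ref{main}. The three inequalities are proved in Section 5.

\section{Mathematical framework}
Throughout, $0<\beta\le\frac54$, $\alpha=\frac54-\beta$, and $T>0$ is
arbitrary. Functions are real, scalar or vector valued, and have zero mean;
the last restriction is removed in the proof of Theorem \ref{main}. The indices
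$j,k,l$ range over $\mathbb Z^3\setminus\{0\}$. For
$f=\sum_k f_ke^{ik\cdot x}$ and $s\in\mathbb R$ we put
\[
\Lambda^sf=\sum_k|k|^sf_ke^{ik\cdot x},\qquad
\|f\|_s^2=\sum_k|k|^{2s}|f_k|^2,\qquad
\langle f,g\rangle=\sum_kf_k\cdot g_{-k},
\]
and
\[
A(f)=\sum_k|k|\,|f_k| .
\]
The norm $\|\cdot\|_s$ increases with $s$ and defines the space $H^s$. The
divergence free vector fields in $H^s$ form the subspace $V^s$, and $\Pi$ is
the orthogonal projection onto it. Constants $C$ depend only on $\nu$, $\beta$
and the Sobolev indices involved. Constants $K$ may depend also on $T$ and on
the norms of the initial data.

Eliminating the pressure, we write \eqref{syst} as
\begin{equation}\label{abs}
\begin{cases}
\partial_tv+\Pi(u\cdot\nabla v)+\nu\Lambda^{2\beta}v=\Pi(\theta e_3)\\
\partial_t\theta+u\cdot\nabla\theta=0\\
u=Mv
\end{cases}
\end{equation}
with $M=(I+\Lambda^{2\alpha})^{-1}$. We also allow $M=\Lambda^{-2\alpha}$,
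which is the filter used in the proofs of \cite{BF}. Since
$2\alpha=\frac52-2\beta$, in both cases
\begin{equation}\label{filter}
\|Mv\|_{s+\frac52}\le\|v\|_{s+2\beta}\qquad\text{for all }s\in\mathbb R .
\end{equation}
For $u\in V^0$ and $f\in H^0$ the transport term is understood in divergence
form. It has zero mean, and
\begin{equation}\label{coef}
(u\cdot\nabla f)_k=i\sum_{j+l=k}(u_j\cdot k)f_l,\qquad
|(u\cdot\nabla f)_k|\le|k|\,\|u\|_0\|f\|_0 .
\end{equation}

\begin{definition}
A weak solution of \eqref{abs} is a bounded map
$(v,\theta):[0,T]\to V^0\times H^0$ whose Fourier coefficients are absolutely
continuous and satisfy \eqref{abs}, coefficient by coefficient, for almost
every $t$.
\end{definition}

The first inequality is a standard product estimate.

\begin{lemma}\label{prod}
If $a>\frac32$ and $0\le b\le a$, then
\[
\|u\cdot\nabla f\|_b^2
\le\sum_l|l|^{2b}\Big(\sum_{j+k=l}|u_j|\,|k|\,|f_k|\Big)^2
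\le C\|u\|_a^2\,\|f\|_{b+1}^2 .
\]
\end{lemma}

Next we record the cancellation due to $\nabla\cdot u=0$. Let $u\in V^a$ and
$f\in H^{b+1}$, with $a,b$ as in Lemma \ref{prod}. Let $\rho(k)=O(|k|^{2b})$ be
a real even weight, and denote by $\rho f$ the function with coefficients
$\rho(k)f_k$. Then
\[
\langle u\cdot\nabla f,\rho f\rangle
=i\sum_{j+k+l=0}(u_j\cdot k)(f_k\cdot f_l)\,\rho(l),
\]
and the series converges absolutely by Lemma \ref{prod}. As $u_j\cdot j=0$, we
have $u_j\cdot l=-u_j\cdot k$. Exchanging $k$ and $l$, we may therefore replace
$\rho(l)$ by $\frac12(\rho(l)-\rho(k))$. For $s\ge0$ define
\[
Q_s(u,f)=\sum_{j+k+l=0}|u_j\cdot k|\;\big||l|^{2s}-|k|^{2s}\big|\;|f_k|\,|f_l| .
\]
Truncating a weight does not increase its differences. Hence, under the above
assumptions,
\begin{equation}\label{canc}
2|\langle u\cdot\nabla f,\rho f\rangle|\le Q_s(u,f)
\qquad\text{for }\rho(k)=\min(|k|^{2s},R),\quad 0<R\le\infty .
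\end{equation}
We take $R=\infty$, that is $\rho f=\Lambda^{2s}f$, except when proving
continuity in time. Note that $Q_0=0$.

The second inequality is the main tool. Its first form is meant for the
velocity and its second form for the temperature.

\begin{lemma}\label{key}
Let $s\ge0$, $v\in V^0$ and $u=Mv$. Then
\begin{align}
Q_s(u,f)&\le C\big(\|v\|_\beta\|f\|_{s+\beta}
        +\|f\|_\beta\|v\|_{s+\beta}\big)\|f\|_s,\label{Qv}\\
Q_s(u,f)&\le C\big(A(u)\|f\|_s
        +\|f\|_0\|v\|_{s+2\beta}\big)\|f\|_s.\label{Qt}
\end{align}
\end{lemma}

The third is the frequency splitting of \cite{BG}.

\begin{lemma}\label{log}
If $u=Mv$, then for every real $N\ge2$
\[
A(u)\le C\big(\sqrt{\ln N}\,\|v\|_{2\beta}+N^{-1}\|v\|_{1+2\beta}\big).
\]
In particular, $A(u)\le C\|v\|_{1+2\beta}$.
\end{lemma}

\section{Existence of weak solutions}
Let $P_n$ be the projection onto the modes $|k|\le n$. The Galerkin
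approximation $(v^n,\theta^n)$ is the solution, in the range of $P_n$, of the
ordinary differential equations
\begin{equation}\label{gal}
\begin{cases}
\partial_tv^n+P_n\Pi(u^n\cdot\nabla v^n)+\nu\Lambda^{2\beta}v^n
   =\Pi(\theta^ne_3)\\
\partial_t\theta^n+P_n(u^n\cdot\nabla\theta^n)=0\\
u^n=Mv^n
\end{cases}
\end{equation}
with initial value $(P_nv_0,P_n\theta_0)$. In a priori estimates we omit the
superscript $n$; the constants never depend on it.

\begin{thm}\label{weak}
Let $v_0\in V^\beta$ and $\theta_0\in H^0$. The Galerkin approximations exist
on $[0,T]$ and satisfy
\begin{equation}\label{basic}
\|\theta^n(t)\|_0\le\|\theta_0\|_0,\qquad
\sup_{0\le t\le T}\|v^n(t)\|_\beta^2+\int_0^T\|v^n\|_{2\beta}^2\,dt\le K .
\end{equation}
Along a subsequence, each Fourier coefficient of $(v^n,\theta^n)$ converges
uniformly on $[0,T]$ to that of a weak solution with initial value
$(v_0,\theta_0)$.
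\end{thm}

\begin{prf}
Test \eqref{gal} with $v$ and $\theta$. Since $Q_0=0$, the norm
$\|\theta\|_0$ is constant and
\[
\frac d{dt}\|v\|_0^2+\nu\|v\|_\beta^2\le\nu^{-1}\|\theta_0\|_0^2 .
\]
So the approximations are global, and $\int_0^T\|v\|_\beta^2\,dt\le K$.

Now let $s\ge0$ and test the first equation with $\Lambda^{2s+2\beta}v$. By
\eqref{canc} and \eqref{Qv},
\[
\begin{split}
\frac d{dt}\|v\|_{s+\beta}^2+2\nu\|v\|_{s+2\beta}^2
&\le Q_{s+\beta}(u,v)+2\|\theta\|_s\|v\|_{s+2\beta}\\
&\le C\big(\|v\|_\beta\|v\|_{s+\beta}+\|\theta\|_s\big)\|v\|_{s+2\beta},
\end{split}
\]
and Young's inequality yields
\begin{equation}\label{vel}
\frac d{dt}\|v\|_{s+\beta}^2+\nu\|v\|_{s+2\beta}^2
\le C\|v\|_\beta^2\|v\|_{s+\beta}^2+C\|\theta\|_s^2 .
\end{equation}
Take $s=0$. The integral of the coefficient $\|v\|_\beta^2$ has just been
bounded, so Gronwall's lemma gives \eqref{basic}.

By \eqref{coef}, \eqref{gal} and \eqref{basic}, for each $k$ the functions
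$v^n_k,\theta^n_k$ and their time derivatives are bounded uniformly in $n$. The
Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence along which
each of them converges uniformly; call the limit $(v,\theta)$. By
\eqref{basic}, for every $t$ we have $\theta^n(t)\to\theta(t)$ weakly in $H^0$
and, as $\beta>0$, $v^n(t)\to v(t)$ strongly in $V^0$. Thus the coefficients
\eqref{coef} of both transport terms converge, pointwise and boundedly in $t$,
and we can pass to the limit in the time integral of \eqref{gal}.
\end{prf}

\section{Regular solutions: existence, uniqueness and continuous dependence}

\begin{thm}[Existence]\label{reg}
Let $r\ge\beta+1$, $v_0\in V^r$ and $\theta_0\in H^{r-\beta}$. Then the
solution constructed in Theorem \ref{weak} satisfies
\begin{equation}\label{class}
v\in C([0,T];V^r)\cap L^2(0,T;V^{r+\beta}),\qquad
\theta\in C([0,T];H^{r-\beta}).
\end{equation}
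\end{thm}

\begin{prf}
Put $s=r-\beta\ge1$ and
\[
X=e+\|v\|_r^2+\|\theta\|_s^2,\qquad D=\|v\|_{r+\beta}=\|v\|_{s+2\beta}.
\]
We first bound these quantities for the Galerkin approximations. Test the
temperature equation with $\Lambda^{2s}\theta$. Using \eqref{canc},
\eqref{Qt}, and then Lemma \ref{log} with $N=X$, we find
\[
\begin{split}
\frac d{dt}\|\theta\|_s^2
&\le CA(u)X+C\|\theta_0\|_0\,D\sqrt X\\
&\le C\|v\|_{2\beta}\,X\sqrt{\ln X}+C(1+\|\theta_0\|_0)\,D\sqrt X .
\end{split}
\]
Add \eqref{vel} and absorb $D$ by Young's inequality:
\begin{equation}\label{X}
X'+\frac\nu2D^2\le
C\big(1+\|\theta_0\|_0^2+\|v\|_{2\beta}^2\big)\,X\sqrt{\ln X}.
\end{equation}
By \eqref{basic}, the integral over $[0,T]$ of the factor in parentheses is at
most $K$. Dividing by $X\sqrt{\ln X}$ and integrating, we get
$\sqrt{\ln X}\le K$. Integrating \eqref{X} itself then gives
\begin{equation}\label{bound}
\sup_{0\le t\le T}X(t)+\int_0^TD^2\,dt\le K .
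\end{equation}
By Fatou's lemma \eqref{bound} holds for the limit $(v,\theta)$ as well. From
now on $X$ and $D$ refer to this limit.

It remains to prove continuity in time. By \eqref{bound}, \eqref{filter} and
Lemma \ref{prod} with $a=\frac52$, $b=0$, both $\partial_tv$ and
$\partial_t\theta$ belong to $L^2(0,T;H^0)$. So, for $R<\infty$, the function
\[
X_R=e+\sum_k\min(|k|^{2r},R)\,|v_k|^2+\sum_k\min(|k|^{2s},R)\,|\theta_k|^2
\]
is absolutely continuous. By \eqref{canc}, Lemmas \ref{key} and \ref{log}, and
\eqref{bound},
\[
|X_R'|\le Q_r(u,v)+Q_s(u,\theta)+2\nu D^2+2\|\theta\|_sD\le K(1+D^2),
\]
with $K$ independent of $R$. Integrating and letting $R\to\infty$, we obtain
$|X(t_2)-X(t_1)|\le K\int_{t_1}^{t_2}(1+D^2)\,dt$ for $t_1<t_2$. Hence the norm
of $(v,\theta)$ in the Hilbert space $V^r\times H^s$ is continuous. The map
$(v,\theta)$ is also weakly continuous in that space, because it is bounded and
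its coefficients are continuous. It is therefore strongly continuous.
\end{prf}

\begin{thm}[Uniqueness and continuous dependence]\label{uniq}
Let $r\ge\beta+1$ and let $(v_1,\theta_1)$, $(v_2,\theta_2)$ be solutions of
\eqref{abs} in the class \eqref{class}. Put $w=v_1-v_2$,
$\eta=\theta_1-\theta_2$ and
\[
Z=\|w\|_{r-1}^2+\|\eta\|_{r-\beta-1}^2 .
\]
Then, for $0\le t\le T$,
\[
Z(t)+\nu\int_0^t\|w\|_{r+\beta-1}^2\,d\tau
\le Z(0)\exp\Big(C\int_0^tG^2\,d\tau\Big),
\]
where
\[
G=1+\|v_1\|_r+\|\theta_1\|_{r-\beta}+\|v_2\|_{r+\beta-1}+\|v_2\|_{1+2\beta}
\in L^2(0,T).
\]
In particular, a solution in the class \eqref{class} is determined by its
initial value.
\end{thm}

\begin{prf}
The function $G$ is square integrable because $1+2\beta\le r+\beta$. Put
$\sigma=r-\beta-1\ge0$ and $E=\|w\|_{\sigma+2\beta}$, so that
$Z=\|w\|_{\sigma+\beta}^2+\|\eta\|_\sigma^2$. With $U=Mw$ and $u_2=Mv_2$,
\[
\begin{cases}
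\partial_tw+\Pi(u_2\cdot\nabla w+U\cdot\nabla v_1)+\nu\Lambda^{2\beta}w
   =\Pi(\eta e_3)\\
\partial_t\eta+u_2\cdot\nabla\eta+U\cdot\nabla\theta_1=0 .
\end{cases}
\]
We use Lemma \ref{prod} with $a=\sigma+\frac52$, taking $b=\sigma+\beta$ in the
first equation and $b=\sigma$ in the second. Together with \eqref{filter}, it
shows that $\partial_tw,\partial_t\eta\in L^2(0,T;H^\sigma)$. Since
$w\in L^2(0,T;V^{\sigma+2\beta})$, the function $Z$ is absolutely continuous
and its series may be differentiated term by term. By \eqref{canc},
\[
\begin{split}
Z'+2\nu E^2\le{}&Q_{\sigma+\beta}(u_2,w)+Q_\sigma(u_2,\eta)\\
&+2\big(\|U\cdot\nabla v_1\|_{\sigma+\beta}
 +\|U\cdot\nabla\theta_1\|_\sigma+E\big)\sqrt Z .
\end{split}
\]
The first term on the right is at most $CGE\sqrt Z$ by \eqref{Qv}. The second
is at most $CGZ$ by \eqref{Qt} and Lemma \ref{log}. By Lemma \ref{prod} and
\eqref{filter}, each of the two norms in the last line is at most
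$CG\|U\|_{\sigma+\frac52}\le CGE$. Young's inequality now gives
$Z'+\nu E^2\le CG^2Z$, and Gronwall's lemma finishes the proof.
\end{prf}

\begin{prf}[Proof of Theorem \ref{main}]
Suppose first that the data have zero mean. Theorem \ref{reg} applies for all
$T$ and all $r\ge\beta+1$, and by Theorem \ref{uniq} the solutions it provides
agree with one another. They define one solution on $[0,\infty)$, continuous
with values in every Sobolev space. By \eqref{abs}, Lemma \ref{prod} and
induction, all its time derivatives have the same property. So $v$, $u$,
$\theta$ are smooth, and so is the pressure, defined by
$\nabla p=(I-\Pi)(\theta e_3-u\cdot\nabla v)$. Any other smooth solution with
these data keeps zero mean and lies in the class \eqref{class}, so it coincides
with this one.

For general data, denote spatial means by a bar. Averaging \eqref{syst} forces
$\bar\theta(t)=\bar\theta_0$ and $\bar v(t)=\bar v_0+t\bar\theta_0e_3$, and the
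third equation then determines $\bar u(t)$. Let
$\xi(t)=\int_0^t\bar u\,d\tau$. The invertible change of unknowns
\[
\tilde v(t,x)=v(t,x+\xi(t))-\bar v(t),\qquad
\tilde\theta(t,x)=\theta(t,x+\xi(t))-\bar\theta_0,
\]
with $u$ and $p$ transformed in the same way, leaves \eqref{syst} unchanged and
reduces the problem to the case of zero mean.
\end{prf}

\section{Auxiliary results}
We now prove the lemmas of Section 2. Comparison with integrals shows that, for
$q>0$ and $N\ge1$,
\begin{equation}\label{sums}
\sum_{|j|\le N}|j|^{q-3}\le CN^q,\quad
\sum_{|j|\le N}|j|^{-3}\le C\ln(2N),\quad
\sum_{|j|\ge N}|j|^{-q-3}\le CN^{-q},
\end{equation}
with $C$ depending on $q$ only.

\begin{prf}[Proof of Lemma \ref{prod}]
The first inequality is the triangle inequality. For the second, put
$x_j=|j|^a|u_j|$ and $y_k=|k|^{b+1}|f_k|$, and let $l=j+k$. If $|j|\le|k|$,
then $|l|^b\le2^b|k|^b$. Otherwise $|l|^b\le2^b|j|^b\le2^b|j|^a|k|^{b-a}$. Thus
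\[
|l|^b|u_j|\,|k|\,|f_k|\le2^b\big(|j|^{-a}+|k|^{-a}\big)x_jy_k .
\]
As $a>\frac32$, multiplication by $|j|^{-a}$ maps $\ell^2$ boundedly into
$\ell^1$, by Cauchy--Schwarz. We conclude by applying
$\|g*h\|_{\ell^2}\le\|g\|_{\ell^1}\|h\|_{\ell^2}$ to each of the two terms.
\end{prf}

\begin{prf}[Proof of Lemma \ref{key}]
The summand of $Q_s$ is symmetric in $k$ and $l$, so at the cost of a factor
$2$ we may assume $\tau=|k|/|l|\le1$. The number $1-\tau^{2s}$ is at most $1$
and at most $(1+2s)(1-\tau)$, while $|k|(1-\tau)\le|l|-|k|\le|j|$. Therefore
\[
|k|\big(|l|^{2s}-|k|^{2s}\big)\le C\min(|j|,|k|)\,|l|^{2s}
\le C\min(|j|,|k|)\,\max(|j|,|k|)^s\,|l|^s .
\]
Splitting the sum according to which of $|j|$, $|k|$ is smaller, we obtain
\[
Q_s(u,f)\le C\big(S(u,f)+S(f,u)\big),
\]
where, $f$ and $s$ being fixed,
\[
S(g,h)=\sum_{\substack{j+k+l=0\\|j|\le|k|}}
|j|\,|g_j|\;|k|^s|h_k|\;|l|^s|f_l| .
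\]
Any two of the indices determine the third. So, for $\gamma<\frac52$, the
Cauchy--Schwarz inequality gives
\[
S(g,h)^2\le
\Big(\sum_{j,l}|j|^{2\gamma}|g_j|^2\,|l|^{2s}|f_l|^2\Big)
\Big(\sum_k|k|^{2s}|h_k|^2\sum_{|j|\le|k|}|j|^{2-2\gamma}\Big).
\]
By \eqref{sums} the innermost sum is at most $C|k|^{5-2\gamma}$. Hence
\begin{equation}\label{S}
S(g,h)\le C\|g\|_\gamma\,\|h\|_{s+\frac52-\gamma}\,\|f\|_s .
\end{equation}

To get \eqref{Qv}, apply \eqref{S} to $S(u,f)$ with $\gamma=\frac52-\beta$ and
to $S(f,u)$ with $\gamma=\beta$. By \eqref{filter},
$\|u\|_{\frac52-\beta}\le\|v\|_\beta$ and
$\|u\|_{s+\frac52-\beta}\le\|v\|_{s+\beta}$.

To get \eqref{Qt}, apply \eqref{S} to $S(f,u)$ with $\gamma=0$ and use
\eqref{filter}. For the other term, Cauchy--Schwarz in $k$ at fixed $j$ gives
$S(u,f)\le A(u)\|f\|_s^2$.
\end{prf}

\begin{prf}[Proof of Lemma \ref{log}]
By Cauchy--Schwarz,
\[
A(u)\le\Big(\sum_{|j|\le N}|j|^{-3}\Big)^{1/2}\|u\|_{\frac52}
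+\Big(\sum_{|j|>N}|j|^{-5}\Big)^{1/2}\|u\|_{\frac72}.
\]
Now use \eqref{sums} and \eqref{filter}. The last assertion is the case $N=2$.
\end{prf}

\end{document}
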